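# A two-inequality proof of the Glynn–Zheng interchange theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glynn and Zheng proved that, for suitable approximations of an ergodic Markov chain, convergence of the stationary distributions implies convergence of the marginal distributions uniformly in time. We give a simpler proof in full generality. The asymptotic worst-case error, viewed as a function $E$ of the initial law, satisfies $E(\mu)\le E(\mu P)$ and $E(\mu)\le 2\|\mu-\pi\|$. Each inequality comes from a one-line identity, and together they force the error to vanish. We also give a short proof, without regeneration, of their companion theorem on first-transition expectations.

## 1. Introduction

### The theorem

Let $S$ be a measurable space. Let $\mathcal F$ be a nonempty family of measurable real functions on $S$, all bounded in absolute value by one constant $\kappa$. For a finite signed measure $\nu$, write
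$$
\nu f=\int f\,d\nu,\qquad \|\nu\|=\sup_{f\in\mathcal F}|\nu f| .
$$
This is a seminorm. Let $P_n$, $1\le n\le\infty$, be transition kernels on $S$. We usually omit the subscript $\infty$, so $P=P_\infty$ and $\pi=\pi_\infty$. The law at time $m$ of the $P_n$-chain started at $x$ is $\delta_xP_n^m$.

**Theorem 1** (Glynn and Zheng [1, Theorem 1]). *For $1\le n\le\infty$, suppose that $P_n$ has a stationary distribution $\pi_n$ and that $P_nf\in\mathcal F$ whenever $f\in\mathcal F$. Let $x\in S$, and assume:*

* *(i) $\|\delta_yP_n-\delta_yP\|\to0$ as $n\to\infty$, for every $y\in S$;*
* *(ii) $\|\delta_xP^t-\pi\|\to0$ as $t\to\infty$;*
* *(iii) $\|\pi_n-\pi\|\to0$ as $n\to\infty$.*

*Then*
$$
\sup_{m\ge0}\|\delta_xP_n^m-\delta_xP^m\|\to0\qquad(n\to\infty).
$$

The statement in [1] also assumes that each $\pi_n$ is unique and that (ii) holds for every $x$. Neither assumption is needed. The total variation, countable-state and weak-convergence versions in [1] follow, as they do there, by choosing $\mathcal F$.

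### Previous work

To my knowledge, the proof in [1] is the only earlier proof of Theorem 1 in this generality. It has three stages.

1. An induction on $m$ proves convergence at each fixed time.
2. The distance $\|\delta_xP_n^m-\pi_n\|$ to equilibrium is shown to be nonincreasing in $m$.
3. The time axis is cut at a time $t(\varepsilon)$. Stage 1 controls the times before the cut. It is used again, with (ii) and (iii), to show that the $P_n$-chain is near its own equilibrium at the cut. Stage 2 carries this estimate to later times, where the two chains are compared through $\pi_n$ and $\pi$.

Sun, Swart and Yu [2, Lemma A.9] had earlier proved a related result for irreducible, positive recurrent, continuous-time chains on a countable space. If the rates and the stationary laws converge, then convergence to equilibrium is uniform in $n$. Their proof also uses monotonicity of the distance to equilibrium.

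Perturbation bounds such as those in [3, 4, 5] give uniform-in-time estimates with rates. They require geometric contraction, which Theorem 1 does not assume.

### What is new

The contribution is the proof in Section 2. It varies the initial law and treats all times at once. It has no fixed-time convergence stage, no estimate of how fast the $P_n$-chain approaches equilibrium, and no division into early and late times. The only result it quotes is the bounded convergence theorem.

Section 3 explains the saving and shows that the same argument identifies the error when (iii) is dropped. Section 4, which is independent of Sections 2 and 3, gives a simpler proof of the other theorem of [1].

## 2. Proof of Theorem 1

For every finite signed measure $\nu$,
$$
\|\nu P_n\|\le\|\nu\|\quad(1\le n\le\infty),
\qquad\text{and}\qquad
\|\nu P_n-\nu P\|\to0 .
\tag{1}
$$
The first statement holds because $P_n\mathcal F\subseteq\mathcal F$. For the second, take an arbitrary sequence $f_n\in\mathcal F$. The functions $P_nf_n-Pf_n$ are bounded by $2\kappa$ and tend to $0$ pointwise by (i), so their $\nu$-integrals tend to $0$.

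For a probability measure $\mu$, define
$$
E(\mu)=\limsup_{n\to\infty}\ \sup_{m\ge0}\ \|\mu P_n^m-\mu P^m\| .
$$
The term $m=0$ vanishes. For $m\ge1$, write the difference in two ways, the second using stationarity:
$$
\begin{aligned}
\mu P_n^m-\mu P^m&=(\mu P_n-\mu P)P_n^{m-1}+(\mu P)(P_n^{m-1}-P^{m-1}),\\
\mu P_n^m-\mu P^m&=(\mu-\pi_n)P_n^m+(\pi_n-\pi)+(\pi-\mu)P^m .
\end{aligned}
$$
In the first line, by (1), the first term has seminorm at most $\|\mu P_n-\mu P\|$, which does not depend on $m$ and tends to $0$. Hence
$$
E(\mu)\le E(\mu P). \tag{A}
$$
By (1), the second line has seminorm at most $\|\mu-\pi_n\|+\|\pi_n-\pi\|+\|\pi-\mu\|$. Hence, by (iii),
$$
E(\mu)\le2\|\mu-\pi\|. \tag{B}
$$
Therefore, for every $t$,
$$
E(\delta_x)\le E(\delta_xP^t)\le2\|\delta_xP^t-\pi\| .
$$
The right side tends to $0$ by (ii), so $E(\delta_x)=0$. ∎

## 3. Comparison and a by-product

The elementary ingredients are shared with [1]: nonexpansiveness, bounded convergence, and the triangle inequality through the stationary laws. The first identity above is one step of the standard telescoping sum for a difference of powers, used for example in [5]. Bounding a quantity that is monotone along orbits by its values near an attractor is a familiar Lyapunov-type argument.

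The saving comes from which step is split off. The recursion in [1] splits off the *last* step and compares time $m$ with time $m-1$ for the same initial law. Taking a supremum over $m$ in that recursion puts the same unknown on both sides and gives no information. So the recursion handles only bounded times, and large times need a second argument.

Splitting off the *first* step instead compares the initial law $\mu$ with $\mu P$. This comparison survives the supremum over $m$, and its error term disappears as $n\to\infty$. What remains is (A), which can be iterated with no errors to track.

The proof of (1) integrates only the functions $P_nf_n-Pf_n$. It therefore does not require $y\mapsto\|\delta_yP_n-\delta_yP\|$ to be measurable.

Inequality (A) does not involve stationary distributions at all. This gives the following extension.

**Proposition.** *Keep the hypotheses of Theorem 1, but drop (iii) and the existence of $\pi_n$ for finite $n$. Then*
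$$
\sup_{m\ge0}\big\|(\delta_xP_n^m-\delta_xP^m)-(\pi P_n^m-\pi)\big\|\to0 .
$$
*In particular, the conclusion of Theorem 1 holds if and only if $\sup_m\|\pi P_n^m-\pi\|\to0$.*

*Proof.* The definition of $E$ and the proof of (A) apply to any finite signed measure $\nu$, and (1) gives $E(\nu)\le2\|\nu\|$. For $\nu=\delta_x-\pi$ we obtain
$$
E(\nu)\le E(\nu P^t)\le2\|\delta_xP^t-\pi\|\to0\qquad(t\to\infty).
$$
Since $\pi P^m=\pi$, the equation $E(\nu)=0$ is the assertion. ∎

## 4. First-transition expectations

Now let $S$ be finite or countable. Fix $C\subseteq S$ and functions $\alpha,r:S\to[0,\infty)$. Put $T=\inf\{j\ge0:X_j\notin C\}$ and
$$
u_n(x)=\mathbb E_{n,x}\sum_{j=0}^{T}\exp\Big(-\sum_{k<j}\alpha(X_k)\Big)r(X_j)\in[0,\infty],
$$
where $\mathbb E_{n,x}$ refers to the $P_n$-chain started at $x$.

**Theorem 2** (Glynn and Zheng [1, Theorem 2 and Proposition 3]). *Suppose that $P$ is irreducible, that $P_n$ has a stationary distribution $\pi_n$ for $1\le n\le\infty$, and that $P_n\to P$ and $\pi_n\to\pi$ entrywise. Suppose that $r\le w$, where $\pi_nw\to\pi w<\infty$. Then $u_n(x)\to u_\infty(x)$ for every $x\in S$.*

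The case $w\equiv1$ is Theorem 2 of [1]. The general case is Proposition 3 there, in which finiteness of $\pi w$ is implicit.

The proof in [1] uses weak convergence of path functionals, regeneration at return times, the mean return time formula, uniform integrability and a ratio formula. It then makes a second pass for unbounded $r$. We instead exhibit a multiple of $u_n(x)$ as part of a nonnegative series whose total is at most $\pi_nr$.

We use two textbook facts.

* An irreducible chain with a stationary distribution $\pi$ has $\pi>0$ and almost surely visits every state infinitely often [6, §§1.5 and 1.7].
* *Scheffé's lemma.* On a countable set, if $0\le a_n\to a$ pointwise and $\limsup\sum a_n\le\sum a<\infty$, then $\sum|a_n-a|\to0$. This follows from $|a_n-a|=a_n-a+2(a-a_n)^+$ and dominated convergence.

*Proof.* Put
$$
\beta(x)=\mathbf 1_C(x)e^{-\alpha(x)},\qquad K_n(x,y)=\beta(x)P_n(x,y).
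$$
For a finite path $\gamma=(x_0,\dots,x_j)$ with $j\ge0$, let $K_n[\gamma]=\prod_{i<j}K_n(x_i,x_{i+1})$. Since $j\le T$ exactly when $X_0,\dots,X_{j-1}\in C$,
$$
u_n(x)=\sum_{\gamma:\,x_0=x}K_n[\gamma]\,r(x_j). \tag{2}
$$
Each term converges as $n\to\infty$.

Suppose first that $\beta\equiv1$. If $r\equiv0$, there is nothing to prove. Otherwise $u_\infty(x)=\infty$ by recurrence, and Fatou's lemma applied to (2) gives $u_n(x)\to\infty$.

Now suppose that $\beta<1$ at some state. Scheffé's lemma gives $\sum|\pi_n-\pi|(1+w)\to0$. Consequently $\pi_nr\to\pi r<\infty$, and the measures
$$
\sigma_n:=\pi_n-\pi_nK_n=\pi_n(P_n-K_n)\ge0
$$
converge entrywise to $\sigma_\infty$. By telescoping, $\sum_{j<k}\sigma_nK_n^j=\pi_n-\pi_nK_n^k$. The total mass of $\pi K_\infty^k$ is $\mathbb E_{\infty,\pi}\prod_{i<k}\beta(X_i)$, which tends to $0$ by recurrence. Thus
$$
\sum_{j\ge0}\sigma_nK_n^j\le\pi_n,\qquad\text{with equality for }n=\infty. \tag{3}
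$$
(The equality is the classical last-exit decomposition of a stationary measure.)

Give each path the weight $W_n(\gamma)=\sigma_n(x_0)K_n[\gamma]\,r(x_j)$. Then $W_n\to W_\infty$ pointwise, and (3) gives
$$
\sum_\gamma W_n(\gamma)\le\pi_nr\longrightarrow\pi r=\sum_\gamma W_\infty(\gamma).
$$
By Scheffé's lemma, the total weight of any fixed set of paths converges.

Fix $x$. Since $\pi(x)>0$, the equality in (3) provides a path $\eta=(y_0,\dots,y_k)$ ending at $x$ such that
$$
c_n:=\sigma_n(y_0)K_n[\eta]\longrightarrow c_\infty>0 .
$$
By (2), the paths that begin with $\eta$ have total weight $c_nu_n(x)$. Hence $c_nu_n(x)\to c_\infty u_\infty(x)$, and so $u_n(x)\to u_\infty(x)$. ∎
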